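\documentclass[leqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[colorlinks, breaklinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\bT{\mathbb T}
\newcommand\bF{\mathbb F}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\T{{\mathcal T}_C}
\newcommand\cO{{\mathcal O}_C}
\newcommand\cK{{\mathcal O}_x}
\newcommand\rd{\mathbf r}
\newcommand\dd{\mathbf d}
\newcommand\nd{\mathbf n}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Stab{\operatorname{Stab}}
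\newcommand\gl{\operatorname{gl}}
\newcommand\Coh{\operatorname{Coh}}
\newcommand\cl{\operatorname{cl}}
\newcommand\rk{\operatorname{rk}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^{+}(2,\mathbb{R})}

\begin{document}

\title[Simple coherent systems and stability conditions]
{Simple coherent systems on curves and the classification of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
For a smooth projective curve of positive genus, Feyzbakhsh and Novik showed that every stability condition in a natural open locus for the derived category of coherent systems comes from gluing or from tilting. We give a short proof of their theorem, based on the simple objects of the category. It needs no deformation theory: the Brill--Noether bound follows directly from the support property.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

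\section{Introduction}

Fix a smooth irreducible complex projective curve $C$ of positive genus. The bounded derived category $\cD(C)$ carries only one stability condition up to the action of $\GL$ \cite{Mac}. Feyzbakhsh and Novik \cite{FN} found that replacing sheaves by coherent systems produces a larger stability manifold, which depends on the Brill--Noether theory of $C$. The purpose of this paper is to give a simpler proof of their main theorem.

We keep their notation. Thus $\cV$ is the category of finite-dimensional $\C$-vector spaces, and $\T$ is the abelian category of coherent systems
\[
T=[\cO\otimes V\xrightarrow{\ \varphi\ }E],\qquad V\in\cV,\quad E\in\Coh(C),
\]
with no condition on the morphism $\varphi$. There are four exact functors
\begin{equation}\label{eq-functors}
i_*V=[\cO\otimes V\to0],\qquad j_*E=[0\to E],\qquad i^*T=V,\qquad j^!T=E,
\end{equation}
and we use the same symbols for the induced functors on bounded derived categories. Stability conditions on $\cD(\T)$ are taken with respect to the class
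\[
\cl(T)=(\rd(T),\dd(T),\nd(T))=(\rk E,\deg E,\dim V)\in\Z^3,
\]
and satisfy the support property. We write $\Stab^\circ(\cD(\T))$ for the set of those for which all of the objects
\[
S\coloneqq[\cO\to0],\qquad S_x\coloneqq[0\to\cK]\quad(x\in C)
\]
are stable. The classification involves two constructions.

\medskip\noindent
$\bullet$ \textbf{(Gluing)}
Let $\sigma_\cV$ be the stability condition on $\cD(\cV)$ with heart $\cV$ and central charge $Z_\cV=-\dim$. For $g=(N,f)\in\GL$, let $\sigma_g=(\cA_g,Z_g)$ be the translate by $g$ of slope stability $\sigma_\mu=(\Coh(C),-\deg+i\rk)$. Following \cite{CP}, a stability condition $(\cA,Z)$ on $\cD(\T)$ is called the gluing $\gl^{(1)}(\sigma_\cV,\sigma_g)$ if $\Hom^{\le0}(i_*\cV,j_*\cA_g)=0$ and
\begin{equation}\label{eq-gluing}
\cA=\{T : i^*T\in\cV,\ j^!T\in\cA_g\},\qquad Z(T)=Z_\cV(i^*T)+Z_g(j^!T).
\end{equation}

\medskip\noindent
$\bullet$ \textbf{(Tilting)}
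The slope of $0\ne T\in\T$ is $\mu(T)=\dd(T)/\rd(T)$, with value $+\infty$ in rank zero. Given $b\in\R$, let $\bT^b\subset\T$ consist of the objects all of whose non-zero quotients have slope $>b$, and $\bF^b\subset\T$ of those all of whose non-zero subobjects have slope $\le b$. For $w\in\R$, put
\[
\cA(b)=\langle\bF^b[1],\bT^b\rangle,\qquad
Z_{b,w}(T)=-\nd(T)+w\,\rd(T)+i\big(\dd(T)-b\,\rd(T)\big).
\]
The parameter $w$ is constrained by the \emph{Brill--Noether function}
\[
\Phi_C(b)=\lim_{\varepsilon\to0^+}\ \sup\left\{\frac{h^0(F)}{\rk F}\ :\ F\text{ a semistable bundle on }C,\ |\mu(F)-b|<\varepsilon\right\}.
\]

\begin{Thm}[{\cite[Theorem 1.1]{FN}}]\label{thm-intro}
Each $\GL$-orbit in $\Stab^\circ(\cD(\T))$ contains a stability condition of one of these two forms:
\begin{itemize}
\item[] \textbf{Type A.} $\gl^{(1)}(\sigma_\cV,\sigma_g)$, for some $g=(N,f)\in\GL$ with $f(0)<\frac12$;
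\item[] \textbf{Type B.} $(\cA(b),Z_{b,w})$, for some $b,w\in\R$ with $w>\Phi_C(b)$.
\end{itemize}
\end{Thm}

Our starting point is that $S$ and the $S_x$ are exactly the simple objects of $\T$, so they detect the lowest and the highest cohomology of a complex. Let $S$ have phase one. Then an object of the heart with any cohomology in negative degree receives a non-zero map from \emph{every} $S_x$. This leaves two cases.

If a single $S_x$ has phase at least one, there are no such objects. Then $i^*$ is exact on the heart, and the stability condition restricts to the kernel $\cD(C)$ of $i^*$. This is Type~A. Otherwise the heart contains every simple object of $\T$, which makes it a tilt of $\T$. This is Type~B. Here one rank estimate, proved by removing one copy of $S$ at a time, both identifies the tilt and gives $w>\Phi_C(b)$.

\subsection{Foundational and related works}
Coherent systems go back to Le~Potier \cite{LP}. The only earlier proof of Theorem~\ref{thm-intro} that we know is the one in \cite[Section 5]{FN}. It first arranges that all the $S_x$ have the same phase, by appeal to the argument of \cite[Proposition 2.9]{FLZ}. It then bounds cohomology with the help of the left adjoint of $j_*$, which is computed from a second semiorthogonal decomposition. Three cases follow, and a torsion pair is constructed in two of them. The gluing is recognised through \cite[Proposition 2.2]{CP}, and the inequality $w>\Phi_C(b)$ rests on Bridgeland's deformation theorem \cite[Theorem 1.2]{Bri07}.

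The proof below has two cases and one torsion pair. It does not use the equality of phases, the left adjoint of $j_*$, the gluing criterion, the deformation theorem, or Harder--Narasimhan filtrations for the slope $\mu$ on $\T$. Beyond the basic formalism of stability conditions and tilting, it quotes only Macr\`i's description of $\Stab(\cD(C))$, in order to write a stability condition on the curve as $\sigma_g$.

Several ingredients are borrowed. Testing a heart against skyscraper sheaves and then recognising it as a tilt is Bridgeland's method \cite[Lemma 10.1]{Bri08}, adapted to coherent systems in \cite[Lemmas 5.2--5.5]{FN}. Our Lemmas~\ref{lem-ends}, \ref{lem-heart} and~\ref{lem-tilt} are variants of it. The surjectivity argument in Lemma~\ref{lem-exact} is standard; its dual appears, for instance, in \cite[Section 3]{FNO}. Recognising a glued $t$-structure from the exactness of the projection functors goes back to \cite[Section 1.4]{BBD}. Bounds for $h^0$ in terms of the lengths of the central charges of Harder--Narasimhan factors appear, for curves on K3 surfaces, in \cite{FL}.

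The existence of the two families is a separate question, treated in \cite[Theorem 3.3 and Proposition 4.3]{FN}; we neither use nor reprove it. For further constructions see \cite{JRV,EH}, for weak stability conditions in genus four see \cite{Vil}, and for an application to Butler's conjecture see \cite{FNO}. Stability conditions on the related category of holomorphic triples are studied in \cite{MRR}.

\subsection{Organization of the paper}
Section~\ref{sec-derived} contains the two lemmas common to both cases. Sections~\ref{sec-tilt} and~\ref{sec-glue}, which are independent of each other, treat tilting and gluing. Section~\ref{sec-main} deduces Theorem~\ref{thm-intro} in a slightly more precise form.

\section{Derived category of coherent systems}\label{sec-derived}

In this section we fix conventions and use the simple objects of $\T$ to locate the cohomology of a complex. The symbol $\cH^k$ always refers to the standard heart.

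\subsection{Semiorthogonal decomposition}
A morphism $T\to i_*V$ in $\T$ is just a linear map $i^*T\to V$, and a morphism $j_*E\to T$ is just a sheaf map $E\to j^!T$. As the functors \eqref{eq-functors} are exact, the adjunctions $i^*\dashv i_*$ and $j_*\dashv j^!$ pass to the derived categories. There $i_*$ and $j_*$ are fully faithful, because $i^*i_*$ and $j^!j_*$ are the identity. For every complex $T$, the adjunction maps form a termwise short exact sequence, and hence an exact triangle
\begin{equation}\label{eq-triangle}
j_*j^!T\longrightarrow T\longrightarrow i_*i^*T.
\end{equation}
In particular, $j_*\cD(C)$ is the kernel of $i^*$.

\subsection{Simple objects}
A non-zero object $[\cO\otimes V\to E]$ of $\T$ surjects onto $S$ if $V\neq0$, and onto some $S_x$ if $V=0$. So the simple objects of $\T$ are $S$ and the $S_x$. By \eqref{eq-triangle}, every object of $\T$ of rank zero is an iterated extension of them.

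\begin{Lem}\label{lem-ends}
Let $0\ne T\in\cD(\T)$, and let $p$ and $q$ be the lowest and the highest degree in which $T$ has non-zero cohomology.
\begin{enumerate}
\item[(a)] There is a simple object $X\in\T$ with $\Hom(T[q],X)\ne0$.
\item[(b)] Either there is a simple object $X\in\T$ with $\Hom(X,T[p])\neq0$, or $\Hom(S_x,T[p+1])\ne0$ for every $x\in C$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (a), take a simple quotient of $\cH^q(T)$. For (b), take a simple subobject of $\cH^p(T)$ if the latter has rank zero. Otherwise the sheaf $E=j^!\cH^p(T)$ has positive rank. On a smooth curve every complex is the sum of its shifted cohomology sheaves, so $\Hom(S_x,T[p+1])=\Hom(\cK,j^!T[p+1])$ contains $\Ext^1(\cK,E)\cong\Hom(E,\cK)^*\ne0$.
\end{proof}

\subsection{Stability conditions}
We refer to \cite{Bri07} for the basic formalism. For a stability condition $\sigma=(\cA,Z)$ we denote the slicing by $\cP$, so that $\cA=\cP(0,1]$, and the phase of a semistable object by $\phi$. The support property \cite[Appendix A]{BMS} says that there is a constant $K>0$ with
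\begin{equation}\label{eq-support}
\max\{|\rd(T)|,|\dd(T)|,|\nd(T)|\}\le K\,|Z(T)|\qquad\text{for all $\sigma$-semistable }T.
\end{equation}
Thus semistable objects with bounded $|Z|$ have only finitely many classes. In particular each $\cP(\phi)$ has finite length, and $\cA$ is generated under extensions by stable objects.

An element of $\GL$ is a pair $(N,f)$, where $N\in\mathrm{GL}^+(2,\R)$ and $f\colon\R\to\R$ is an increasing lift of the action of $N$ on phases, with $f(\phi+1)=f(\phi)+1$. It replaces $Z$ by $N^{-1}\circ Z$ and $\cP(\phi)$ by $\cP(f(\phi))$. We call $\sigma\in\Stab^\circ(\cD(\T))$ \emph{normalised} if $\phi(S)=1$ and $Z(S)=-1$. This can always be achieved by rotating and rescaling.

\begin{Lem}\label{lem-heart}
Let $\sigma=(\cA,Z)$ be normalised.
\begin{enumerate}
\item[(a)] The object $S$ is simple in $\cA$, and $\phi(S_x)>0$ for every $x\in C$.
\item[(b)] If $T\in\cA$, then $\cH^k(T)=0$ for $k<-1$. If moreover $\cH^{-1}(T)\ne0$, then $\Hom(S_x,T)\neq0$ for every $x\in C$.
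\end{enumerate}
\end{Lem}

\begin{proof}
(a) The subcategory $\cP(1)=\{T\in\cA:\Im Z(T)=0\}$ is closed under subobjects and quotients in $\cA$, and $S$ is simple in it. The system $[\cO\twoheadrightarrow\cK]$ is a non-split extension of $S$ by $S_x$. It gives a non-zero map $S\to S_x[1]$ between non-isomorphic stable objects, so $1<\phi(S_x)+1$.

(b) Suppose that the lowest cohomology of $T$ sits in degree $p<0$. By (a), no simple object of $\T$ has a non-zero map to $\cA[k]$ for $k<0$. So the second alternative of Lemma~\ref{lem-ends}(b) holds, and for the same reason $p+1=0$.
\end{proof}

\section{Tilting stability conditions}\label{sec-tilt}

This section deals with the case in which all the $S_x$ have smaller phase than $S$.

\begin{Prop}\label{prop-tilt}
Let $\sigma$ be normalised, with $\phi(S_x)<1$ for every $x\in C$. Then the $\GL$-orbit of $\sigma$ contains $(\cA(b),Z_{b,w})$ for some $b,w\in\R$ with $w>\Phi_C(b)$.
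\end{Prop}

By Lemma~\ref{lem-heart}(a), each $S_x$ has phase in $(0,1)$, so their common central charge lies in the open upper half-plane. Apply the $\R$-linear map that fixes the real axis and sends this number to $i$, lifted to $\GL$ with $f(0)=0$. Then $\sigma$ is still normalised, and
\[
\phi(S_x)=\tfrac12\quad\text{for all }x\in C,\qquad Z=Z_{b,w}\quad\text{where }\ w-ib\coloneqq Z(j_*\cO).
\]
We keep this $\sigma=(\cA,Z)$ for the whole section, together with a constant $K$ as in \eqref{eq-support}. All simple objects of $\T$ lie in $\cA$, so Lemma~\ref{lem-ends}(a) shows that objects of $\cA$ have no cohomology in positive degree. With Lemma~\ref{lem-heart}(b), this gives
\begin{equation}\label{eq-amplitude}
\cH^k(T)=0\qquad\text{for all }T\in\cA\text{ and }k\ne-1,0.
\end{equation}
It remains to prove that $\cA=\cA(b)$ and $w>\Phi_C(b)$. Both follow from the next estimate, which takes the place of deformation theory.

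\begin{Lem}\label{lem-rank}
There is a constant $M>0$ such that every $\sigma$-semistable $T\in\cA$ with $\Re Z(T)\le1$ satisfies
\begin{equation}\label{eq-rank}
\rd(T)\le M\,\Im Z(T).
\end{equation}
\end{Lem}

\begin{proof}
Consider first the semistable $T\in\cA$ with $0\le\Re Z(T)\le1$. Those with $\Im Z(T)\geq1$ satisfy $\rd(T)\le2K\,\Im Z(T)$ by \eqref{eq-support}. The others have finitely many classes, each with $\Im Z>0$. So we can choose $M$ for which \eqref{eq-rank} holds in this range.

Suppose that the lemma fails for this $M$. By \eqref{eq-support}, there is a counterexample $T$ with $|Z(T)|$ minimal. It has $\phi(T)>\frac12$ and $\rd(T)>0$. Thus $\cH^0(T)\ne0$ by \eqref{eq-amplitude}, while $\Hom(T,S_x)=0$ for all $x$. Lemma~\ref{lem-ends}(a) gives a non-zero map $T\to S$, which is surjective in $\cA$ because $S$ is simple. Its kernel $T'$ satisfies
\[
\rd(T')=\rd(T),\qquad Z(T')=Z(T)+1.
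\]
Let $T^+\subset T'$ be the step of the Harder--Narasimhan (HN) filtration formed by the factors of phase $>\frac12$. Then $Q=T/T^+$ is a non-zero quotient of the semistable object $T$, so $\Re Z(Q)<0$. The HN factors of $T'$ are of two kinds.
\begin{itemize}
\item The central charges of the factors of $T^+$, together with $Z(Q)$, lie in one quadrant and add up to $Z(T)$. These factors therefore have $|Z|<|Z(T)|$, and satisfy \eqref{eq-rank} by minimality.
\item The central charges of the factors of $T'/T^+$ have non-negative real parts, which add up to $\Re Z(Q)+1<1$. These factors satisfy \eqref{eq-rank} by the choice of $M$.
\end{itemize}
Summing gives \eqref{eq-rank} for $T'$, and hence for $T$, a contradiction.
\end{proof}

\begin{Lem}\label{lem-tilt}
We have $\cA=\cA(b)$.
\end{Lem}

\begin{proof}
By \eqref{eq-amplitude}, objects of $\cP(>0)$ have cohomology in degrees $\le0$, and objects of $\cP(\le0)$ in degrees $\ge0$. Hence for $T\in\T$, the cohomology sequence of the triangle $T_1\to T\to T_2$ with $T_1\in\cP(>0)$ and $T_2\in\cP(\le0)$ shows that $T_1,T_2\in\T$. So
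\[
\bT\coloneqq\T\cap\cP(>0),\qquad\bF\coloneqq\T\cap\cP(\le0)
\]
form a torsion pair in $\T$. The same degree bounds give $\Hom(\cP(>1),\T)=0$ and $\Hom(\T,\cP(\le-1))=0$, that is, $\T\subset\cP(-1,1]$. Thus the tilted heart $\langle\bF[1],\bT\rangle$ of \cite{HRS} is contained in the heart $\cA$, and so equals it.

Objects of $\T$ of rank zero are extensions of simple ones, so they lie in $\bT$. A non-zero $T\in\bF$ therefore has positive rank, and $\Im Z(T)\le0$ gives $\mu(T)\le b$. If $T\in\bT$ has positive rank, then $\Im Z(T)>0$, since otherwise $T\in\cP(1)$ would contradict Lemma~\ref{lem-rank}. So all non-zero objects of $\bT$ have slope $>b$. As $\bF$ is closed under subobjects and $\bT$ under quotients, we get $\bF\subset\bF^b$ and $\bT\subset\bT^b$. Both inclusions are equalities because $\Hom(\bT^b,\bF^b)=0$.
\end{proof}

\begin{Lem}\label{lem-bn}
We have $\Phi_C(b)\le w-1/K$.
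\end{Lem}

\begin{proof}
Let $F$ be a semistable bundle of slope $t<b+1/M$, and put $T=[\cO\otimes H^0(F)\xrightarrow{\mathrm{ev}}F]$. The sheaf underlying a non-zero subobject of $T$ in $\T$ is a non-zero subsheaf of $F$, so these subobjects have slope $\le t$. Non-zero quotients of $T$ have slope $\ge t$. We claim that $T$ lies in $\cP[-\frac12,0]$ or in $\cP(0,\frac12)$.

If $t\le b$, then $T\in\bF^b$ and $T[1]\in\cA$. The last HN factor $G$ of $T[1]$ receives a non-zero map from $T[1]$, so $\cH^{-1}(G)\ne0$. By Lemma~\ref{lem-heart}(b), $\phi(G)\ge\phi(S_x)=\frac12$. Thus $T\in\cP[-\frac12,0]$.

If $t>b$, then $T\in\bT^b\subset\cA$. Let $G\subset T$ be its first HN factor. The cohomology sequence shows that $G$ lies in $\T$, where it is an extension of a subobject of $T$ by $\cH^{-1}(T/G)\in\bF^b$. Hence $\rd(G)>0$ and $\mu(G)\le t<b+1/M$, so $G$ violates \eqref{eq-rank}. Lemma~\ref{lem-rank} gives $\Re Z(G)>1$. Thus $T\in\cP(0,\frac12)$.

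In both cases the central charges of the HN factors $G_k$ of $T$ lie in a single closed quadrant of the right half-plane. Therefore \eqref{eq-support} gives
\[
\rk F=\sum_k\rd(G_k)\le K\sum_k|Z(G_k)|\le K\big(\Re Z(T)+|\Im Z(T)|\big).
\]
After dividing by $K\rk F$, this reads
\[
\frac{h^0(F)}{\rk F}\le w-\frac1K+|t-b|.
\]
This holds for all semistable bundles with slope in a neighbourhood of $b$, which proves the lemma.
\end{proof}

Lemmas~\ref{lem-tilt} and~\ref{lem-bn} complete the proof of Proposition~\ref{prop-tilt}.

\section{Gluing stability conditions}\label{sec-glue}

We turn to the remaining case. Its hypothesis concerns a single point of $C$, which is why we never have to compare the phases of different $S_x$. We use the following result of Macr\`i \cite[Theorem 2.7]{Mac}: in positive genus, every numerical, locally finite stability condition on $\cD(C)$ equals $\sigma_g$ for a unique $g\in\GL$. Recall that the support property implies local finiteness.

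\begin{Prop}\label{prop-glue}
Let $\sigma=(\cA,Z)$ be normalised, with $\phi(S_y)\ge1$ for some $y\in C$. Then $\sigma=\gl^{(1)}(\sigma_\cV,\sigma_g)$ for some $g=(N,f)\in\GL$ with $f(0)\le0$.
\end{Prop}

We first show that the triangle \eqref{eq-triangle} stays inside the heart.

\begin{Lem}\label{lem-exact}
For $\sigma$ as in Proposition~\ref{prop-glue} and $T\in\cA$, we have $i^*T\in\cV$ and $j_*j^!T\in\cA$.
\end{Lem}

\begin{proof}
For the first assertion we may assume that $T$ is stable. If $\cH^{-1}(T)\ne0$, then Lemma~\ref{lem-heart}(b) gives a non-zero map $S_y\to T$. It is an isomorphism because $\phi(S_y)\ge1\ge\phi(T)$, and this contradicts $\cH^{-1}(T)\neq0$. Hence $T$, and with it $i^*T$, has no cohomology in negative degree. For $k>0$ we have $\cH^k(i^*T)^*=\Hom(T,S[-k])=0$. So $i^*T\in\cV$.

Now for any $T\in\cA$, the adjunction map $u\colon T\to i_*i^*T\cong S^{\oplus\nd(T)}$ is a morphism in $\cA$. Since $S$ is simple in $\cA$, the cokernel of $u$ is a direct sum of copies of $S$. But composition with $u$ is a bijection $\Hom(i_*i^*T,S)\to\Hom(T,S)$, so the cokernel has no non-zero map to $S$. Thus $u$ is surjective, and by \eqref{eq-triangle} its kernel in $\cA$ is $j_*j^!T$.
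\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-glue}]
By Lemma~\ref{lem-exact}, the functor $i^*$ is $t$-exact for the hearts $\cA$ and $\cV$. So if it kills an object, it also kills the $\cA$-cohomology objects of that object and all their subquotients in $\cA$. In particular, the HN factors of an object of $j_*\cD(C)=\ker i^*$ again lie in $j_*\cD(C)$. Hence the subcategories $\{E: j_*E\in\cP(\phi)\}$ and the central charge $Z\circ j_*$ define a numerical stability condition on $\cD(C)$, which inherits the support property. By Macr\`i's theorem it is $\sigma_g$ for some $g=(N,f)$. The sheaf $\mathcal O_y$ has phase $1$ for $\sigma_\mu$ and phase $\phi(S_y)$ for $\sigma_g$, so
\[
f(0)=f(1)-1\le f\big(\phi(S_y)\big)-1=0.
\]

Since $\cA_g=\{E:j_*E\in\cA\}$ and $Z(S)=-1$, both identities in \eqref{eq-gluing} follow from Lemma~\ref{lem-exact} and the triangle \eqref{eq-triangle}. Finally, let $E\in\cA_g$. Then $\Hom^{<0}(S,j_*E)=0$, as both objects lie in $\cA$. A non-zero map $S\to j_*E$ would be injective in $\cA$, and $i^*$ would turn it into an injection $\C\to0$. Hence $\Hom^{\le0}(i_*\cV,j_*\cA_g)=0$.
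\end{proof}

\section{The open locus of the stability manifold}\label{sec-main}

Combining the two cases gives Theorem~\ref{thm-intro}, together with a criterion for the type.

\begin{Thm}\label{thm-main}
Let $\sigma\in\Stab^\circ(\cD(\T))$.
\begin{enumerate}
\item[(A)] If $\phi(S_y)\ge\phi(S)$ for some $y\in C$, then the $\GL$-orbit of $\sigma$ contains $\gl^{(1)}(\sigma_\cV,\sigma_g)$ for some $g=(N,f)$ with $f(0)\le0$. In particular $f(0)<\frac12$.
\item[(B)] Otherwise, the orbit contains $(\cA(b),Z_{b,w})$ for some $b,w\in\R$ with $w>\Phi_C(b)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The action of $\GL$ preserves stable objects and the order of their phases, so we may assume that $\sigma$ is normalised. Then (A) is Proposition~\ref{prop-glue} and (B) is Proposition~\ref{prop-tilt}.
\end{proof}

\begin{Rem}
Not every pair with $w>\Phi_C(b)$ need occur in case (B). Let $0\le b<1$, and let $L=[\cO\to\cO(x)]$ be given by the section vanishing at $x$. Then $L\in\bT^b$ and $[\cO\xrightarrow{\mathrm{id}}\cO]\in\bF^b$, so
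\[
0\longrightarrow L\longrightarrow S_x\longrightarrow[\cO\xrightarrow{\mathrm{id}}\cO][1]\longrightarrow0
\]
is exact in $\cA(b)$. The stability of $S_x$ therefore forces $\Re Z_{b,w}(L)=w-1>0$. On an elliptic curve $\Phi_C(\frac12)=\frac12$, so $(b,w)=(\frac12,\frac34)$ satisfies $w>\Phi_C(b)$ but gives no point of $\Stab^\circ(\cD(\T))$. Thus the description of $U_B/\GL$ in \cite[Corollary 1.2]{FN} should be read as an inclusion into $\{w>\Phi_C(b)\}$. This does not affect Theorem~\ref{thm-intro}.
\end{Rem}

\end{document}
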